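\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bd}{\partial}
\newcommand{\chat}{\widehat{c}}
\newcommand{\spins}{\mathfrak{s}}
\newcommand{\Tinv}{\mathfrak{T}}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\PD}{PD}

\begin{document}

\begin{abstract}
Hedden and Raoux conjectured that a contact $3$-manifold $M$ is tight exactly when the slice-Bennequin inequality holds in $M\times[0,1]$. They proved the inequality when the Heegaard Floer contact class is non-zero. We prove it for a large class of contact structures whose contact class may vanish, even with twisted coefficients. The class contains the standard universally tight examples with Giroux torsion or algebraic torsion. The proof combines finite covers with Liouville connected sums and, in the fibred case, admissible transverse surgery on fibred knots whose mirrors are overtwisted. We also characterise tightness, on every closed $3$-manifold, by the slice-Bennequin inequality for surfaces that meet the binding of an open book negatively at most once, and we answer a question of Baldwin and Vela-Vick. The full conjecture remains open.
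\end{abstract}

\title[Slice-Bennequin Inequalities]{Slice-Bennequin Inequalities when the Contact Class Vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By a theorem of Eliashberg (\cite{El}), a contact structure is tight if and only if its transverse links satisfy the Bennequin inequality. In this paper, we ask whether tightness can be recognised just as well from surfaces in four dimensions.

Let $T$ be a transverse link in a closed contact $3$-manifold $(M,\xi)$. A \textit{slice surface} for $T$ is a compact oriented surface $\Sigma$, without closed components, that is smoothly and properly embedded in $M\times[0,1]$ with $\bd\Sigma=T\times\{1\}$. We say that $\xi$ \textit{satisfies the slice-Bennequin inequality} if
$$\slk_\Sigma(T)\leq-\chi(\Sigma)$$
for all such $T$ and $\Sigma$. No overtwisted structure does. Hedden and Raoux conjectured in \cite{HR} that every tight structure does.

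The inequality is known for weakly fillable structures, by Mrowka and Rollin (\cite{MR}), following earlier work in the Stein case (\cite{AM,LM}). Hedden and Raoux proved it whenever the Ozsv\'ath--Szab\'o class $\chat(\xi)$ is non-zero. Each of these proofs starts from a non-vanishing Floer-theoretic invariant. Many tight structures have none to offer: Giroux torsion kills $\chat$ (\cite{GHV}), and separating Giroux torsion kills it with all twisted coefficients (\cite{GH}).

Our way around this uses, in the fibred case, a theorem of Conway (\cite{Conway}). He showed that negative surgeries on a fibred knot are governed by the mirror open book. If the mirror is overtwisted, then admissible transverse surgery produces a non-zero contact class, \textit{however thin the solid torus that is removed}. So a large part of a manifold with $\chat=0$ can reappear inside a manifold with $\chat\neq0$. A slice surface has to be punctured where it meets the part left behind, and we will make the cost of these punctures negligible by passing to finite covers.

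Call an embedded torus \textit{linear} if its characteristic foliation is a fibration by circles. Our main result is the following.

\begin{thm}\label{main}
Let $(M,\xi)$ be a closed irreducible contact $3$-manifold, and let $\mathcal T\subset M$ be a disjoint union of incompressible linear tori. For each finite cover of $M$, cut the cover along the preimage of $\mathcal T$, and suppose that either:
\begin{enumerate}
\item each resulting piece embeds in a closed contact manifold with $\chat\neq0$; or
\item each resulting piece embeds in a closed weakly fillable contact manifold.
\end{enumerate}
Then $\xi$ satisfies the slice-Bennequin inequality.
\end{thm}

This is a four-dimensional counterpart to Colin's theorem (\cite{Colin}) on gluing universally tight structures along pre-Lagrangian tori. Conway's theorem verifies its hypothesis for \textit{fibred pieces}, which are mapping tori whose Reeb flow is transverse to the fibres (see Definition~\ref{fibred}).

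\begin{cor}\label{fibredcor}
Suppose that linear tori cut $(M,\xi)$ into fibred pieces, none of which is a solid torus. Then $\xi$ satisfies the slice-Bennequin inequality.
\end{cor}

There is no condition on the monodromies, and the fibrations need not match along the tori.

\begin{example}\label{invariant}
Let $\xi$ be an $S^1$-invariant contact structure on a circle bundle over a closed oriented surface. Let $\Gamma$ be the multicurve over which the fibres are Legendrian, and suppose that $\Gamma$ is non-empty and has no contractible component. Near $\Gamma$, the structure is a standard rotating layer (\cite{Lutz}), which is a fibred piece if it is thin. Over each component of the rest of the base, $\xi$ is a connection. There the Reeb flow runs along the circles, and we again have a fibred piece. Thus Corollary~\ref{fibredcor} applies.

If $\Gamma$ contains three parallel separating curves, then $\xi$ has separating Giroux torsion. Other choices of $\Gamma$ give the torsion-free structures with vanishing contact class of Massot (\cite{Massot}), and the structures with algebraic torsion of Latschev and Wendl (\cite{LW}). To our knowledge, the slice-Bennequin inequality had not been established for any contact structure whose fully twisted contact class vanishes.
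\end{example}

The second alternative in Theorem~\ref{main} allows pieces that do not fibre.

\begin{cor}\label{torsioncor}
Let $M$ be irreducible, and suppose that every finite cover of $(M,\xi)$ is weakly fillable, as it is when $\xi$ is an Eliashberg--Thurston perturbation of a taut foliation. Insert any amount of Giroux torsion along disjoint incompressible linear tori. Then the resulting structure satisfies the slice-Bennequin inequality.
\end{cor}

Hedden and Raoux also proposed an analogue of the Milnor conjecture, which we obtain in the following form.

\begin{cor}\label{milnor}
Let $F$ be a page of an open book supporting a structure as in Theorem~\ref{main}. Then $F$ maximises Euler characteristic among the slice surfaces for the binding in its homology class.
\end{cor}

Our second result concerns arbitrary contact structures. Let $K\subset M$ be a fibred knot, and let $\xi_K$ be the structure it supports. Baldwin and Vela-Vick (\cite{BVV}) defined a number $b(K)\in\{1,2,\ldots,\infty\}$, which records how many steps of the knot filtration are needed to kill the contact class. If a slice surface $\Sigma$ is transverse to $K\times[0,1]$, we write $n_-(\Sigma)$ for the number of negative intersection points.

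\begin{thm}\label{binding}
Let $T$ be a transverse link in $(M,\xi_K)$ disjoint from $K$, and let $\Sigma$ be a slice surface for $T$ transverse to $K\times[0,1]$. Then
$$\slk_\Sigma(T)\leq-\chi(\Sigma)+2\max\big\{0,\ n_-(\Sigma)-b(K)+1\big\}.$$
\end{thm}

The case $b(K)=\infty$ is the theorem of Hedden and Raoux. Baldwin, Ni, and Sivek (\cite{BNS}) showed that $b(K)>1$ for right-veering monodromies. With this, Theorem~\ref{binding} gives a four-dimensional characterisation of tightness.

\begin{cor}\label{criterion}
A closed contact manifold $(M,\xi)$ is tight if and only if, for every fibred knot $K$ supporting $\xi$, we have $\slk_\Sigma(T)\leq-\chi(\Sigma)$ for all $T$ and $\Sigma$ as above with $n_-(\Sigma)\leq1$.
\end{cor}

It also answers the last question of \cite[Section~1.3]{BVV}.

\begin{cor}\label{elliptic}
Every transverse overtwisted disc in $(M,\xi_K)$ has at least $b(K)$ negative elliptic points in its open book foliation.
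\end{cor}

\begin{remark}
The closest earlier results to Corollary~\ref{elliptic} are the lower bounds on the depth of a non-loose knot due to Baker and Onaran (\cite{BO}), and the description of the depth of a binding due to Ito and Kawamuro (\cite{IK2}). These offer another route to that corollary, but concern only discs embedded in $M$.
\end{remark}

We do not prove the whole of the Hedden--Raoux conjecture. Theorem~\ref{main} is a statement about cutting along tori, and its pieces must stay tight in the covers considered. Corollary~\ref{criterion} restricts the surfaces.

Section~\ref{sec:background} collects the results that we quote. Theorem~\ref{main} and its corollaries are proved in Section~\ref{sec:tori}, and Theorem~\ref{binding} and its corollaries in Section~\ref{sec:binding}. Section~\ref{sec:questions} discusses the limits of the method.

\section{Background}\label{sec:background}

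Contact structures are positive and co-oriented, and embeddings of contact manifolds are contact embeddings. Floer homology is taken over $\F=\Z/2\Z$.

\subsection{Slice Surfaces}

Let $\Sigma$ be a slice surface for $T$, and let $\pi\colon M\times[0,1]\to M$ be the projection. Trivialise $\pi^*\xi$ over $\Sigma$, and use the trivialisation to push $T$ off itself. The intersection number of the push-off with the chain $\pi(\Sigma)$ is $\slk_\Sigma(T)$. We define the \textit{excess} of $\Sigma$ to be
$$\ex(\Sigma)=\slk_\Sigma(T)+\chi(\Sigma).$$
The excess depends only on the contact structure near $\pi(\Sigma)$. It is multiplied by $d$ on taking preimages in a $d$-fold cover.

Two components of $T$ can be joined by a band along a Legendrian arc, inserting one positive crossing. This raises $\slk$ by one and lowers $\chi$ by one. We can therefore make $T$ a knot and $\Sigma$ connected, without changing the excess, and the bands can avoid any given link. In particular, the next theorem holds for links as well as knots.

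\begin{thm}[\cite{HR}, \cite{MR}]\label{known}
If a closed contact manifold has $\chat\neq0$, or is weakly fillable, then every slice surface in it has $\ex\leq0$.
\end{thm}

\begin{lem}\label{puncture}
Let $\Lambda$ be a link disjoint from $T$, with $\Lambda\times[0,1]$ transverse to $\Sigma$, and let $p$ be an intersection point. Suppose that $\Lambda$ is Legendrian, or that $\Lambda$ is transverse and $p$ is negative. Then $p$ can be removed, creating no new intersections, at the cost of adding a component to $T$ and lowering the excess by $2$.
\end{lem}
\begin{proof}
After a small isotopy, the intersection points project to distinct points of $\Lambda$, and near $p$ the surface is $D\times\{s\}$ for a small meridian disc $D$. Replace $D\times\{s\}$ by $\bd D\times[s,1]$. This lowers $\chi$ by one and adds a meridian $m$ to the boundary.

We can isotope $m$, in a small ball and away from $\Lambda$, to a transverse unknot with $\slk=-1$. If $\Lambda$ is Legendrian, take a push-off of a Legendrian meridian with $\tb=-1$, with either orientation. If $\Lambda$ is transverse and $p$ is negative, then $m$ links $\Lambda$ positively, and a round meridian will do. The ball misses $T$, so the self-linking number also drops by one.
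\end{proof}

\subsection{Transverse Surgery and Liouville Sums}

Let $K\subset M$ be a fibred knot, and let $\overline K\subset-M$ be its mirror. For rational $r<0$, admissible transverse $r$-surgery removes a standard solid torus of slope $r$ around $K$ and collapses the boundary leaves. The result is a contact structure $\xi_{K_r}$ on $M_r(K)$. These solid tori shrink to $K$ as $r\to-\infty$.

\begin{thm}[{\cite[Theorem~1.1(2)]{Conway}}]\label{mirror}
If $c^+(\xi_{\overline K})=0$, then $c^+_{\rm red}(\xi_{K_r})\neq0$, and hence $\chat(\xi_{K_r})\neq0$, for all $r<0$.
\end{thm}

Next, let $(A,\beta)$ be a Liouville annulus. Let $Y$ be a closed, possibly disconnected, manifold with a contact form, containing two disjoint copies $N_\pm$ of $([0,c]\times A,dz+\beta)$. Round their corners, remove their interiors, and identify the boundaries by $(z,a)\mapsto(c-z,a)$. The result $Y'$ is the \textit{Liouville connected sum}.

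\begin{thm}[\cite{Avdek}]\label{sum}
The contact manifold $Y'$ is obtained from $Y$ by attaching Weinstein handles of index one and two.
\end{thm}

Here we use that every Liouville annulus can be deformed to a Weinstein one. Such handles preserve weak fillability, and they preserve the non-vanishing of $\chat$ (\cite{OS}).

\subsection{Link Floer Homology}\label{sec:floer}

We use Zemke's complexes and cobordism maps (\cite{Z1}), with the variable $U$ at all $w$ basepoints and with the $z$ basepoints blocked. The complex of a link $J$ in a Spin$^c$ structure $\spins$ is generated by points with $\spins_w=\spins$, and $\spins_w-\spins_z=\PD[J]$. The maps obey the usual composition law and blow-up formula. We need four further facts.

\begin{enumerate}
\item[(F1)] A null-homologous transverse knot $K\subset(M,\xi)$ has an invariant $\Tinv(K)\in HFK^-(-M,K)$, in Alexander grading $(\slk(K)+1)/2$ (\cite{LOSS,OSt}).
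\item[(F2)] Let $(M',K')$ be obtained by Legendrian surgery on a knot disjoint from $K$, with $K'$ null-homologous. Let $W$ be the trace, read as a cobordism from $-M'$ to $-M$, and let $A=K\times[0,1]\subset W$. Then $F_{W,A,\spins}(\Tinv(K'))=\Tinv(K)$ for some $\spins$ (\cite{OSt}).
\item[(F3)] The map $F_{W,A,\spins}$ of a knot cobordism shifts the Alexander grading by $\frac12\langle c_1(\spins)-\PD[\widehat A],[\widehat A]\rangle$, plus a term depending only on the decoration. Here $\widehat A$ is $A$ capped with the chosen Seifert surfaces. The extra term is zero for the annulus in (F2) (\cite{Z2}).
\item[(F4)] Adding a tube to a decorated link cobordism, with both feet in the $w$-region, multiplies its map by $U$ (\cite{JMZ,JZ}).
\end{enumerate}

If $K$ is fibred and $\xi=\xi_K$, then $\Tinv(K)$ generates the top Alexander grading of $HFK^-(-M,K)$, which has rank one (\cite{VV}). The graded parts of $HFK^-$ are the homologies of the levels of the knot filtration, and $U$ is induced by inclusion. So the definition in \cite{BVV} reads
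\begin{equation}\label{bdef}
b(K)=\min\{k\mid U^k\Tinv(K)=0\}.
\end{equation}

\begin{lem}\label{fibres}
Let $S$ be a closed surface of genus $g\geq1$, and let $J\subset S\times S^1$ consist of $\lambda\geq1$ circle fibres. If $\widehat{HFL}(S\times S^1,J,\spins)\neq0$, then
$$\big|\langle c_1(\spins)-\PD[J],[S]\rangle\big|\leq2g-2+\lambda.$$
\end{lem}
\begin{proof}
The class $c_1(\spins)-\PD[J]$ is the average of $c_1(\spins_w)$ and $c_1(\spins_z)$. By conjugation symmetry, the set of values that it takes on $[S]$, over the support, is symmetric about zero. The group $\widehat{HFL}$ is the sutured Floer homology of the exterior with meridional sutures. By \cite{FJR}, the width of its support in the direction of the punctured surface $S\setminus J$ is at most $-\chi(S\setminus J)=2g-2+\lambda$. So any two values differ by at most twice this number.
\end{proof}

\section{Cutting along Tori}\label{sec:tori}

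We first show that pieces can be glued back together, provided that we give up one leaf of each torus.

\begin{lem}\label{reglue}
Let $\mathcal T\subset(M,\xi)$ be a disjoint union of linear tori, and let $\Lambda$ consist of one leaf from each. Suppose that every piece of $M$ cut along $\mathcal T$ embeds in a closed contact manifold with $\chat\neq0$. Then so does every compact codimension-zero submanifold $C\subset M\setminus\Lambda$. The same holds with weak fillability in place of $\chat\neq0$.
\end{lem}
\begin{proof}
Choose a contact form $\alpha$ on $M$ so that each torus has a neighbourhood $(\R/\Z)^2\times[-\delta,\delta]$ on which
$$\alpha=dy-t\,dx,\qquad\Lambda=\{y=t=0\}.$$
Embed the cut-open manifold in a disjoint union $Y$ of closed manifolds as in the hypothesis. By Moser's method, the embedding extends over a small outer collar. Extend $\alpha$ to a contact form on $Y$.

Pick $\eta>0$ so that $C$ misses $\{|y|\leq2\eta,\ |t|\leq\eta\}$. For $0<\epsilon<\eta$, let $h\colon\R/\Z\to(-\epsilon,\epsilon)$ be a smooth function with $h(y)=\epsilon(y-\frac12)$ on $[\frac\eta2,1-\frac\eta2]$. Let $X$ be the result of cutting $M$ along the graphs $\{t=h(y)\}$ instead of along $\mathcal T$. For small $\epsilon$, it still embeds in $Y$.

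Each graph contains the annulus $A=\{t=h(y),\ \eta\leq y\leq1-\eta\}$, and $C$ meets the graph only in the interior of $A$. On $A$ we have
$$\beta=\alpha|_A=dy-\epsilon(y-\tfrac12)\,dx,\qquad d\beta=\epsilon\,dx\wedge dy.$$
The Liouville field is $\epsilon^{-1}\bd_x+(y-\frac12)\bd_y$, which points outwards along $\bd A$. So $(A,\beta)$ is a Liouville annulus.

There are two copies $A_\pm$ of $A$ in $\bd X$, where the Reeb field leaves $X$ through $A_+$ and enters through $A_-$. Flow $A_+$ forwards and $A_-$ backwards for a short time $c$. This sweeps out two copies $N_\pm$ of $([0,c]\times A,dz+\beta)$, lying outside the interior of $X$. The Liouville connected sum along $N_\pm$ identifies $A_+$ with $A_-$ by the identity, except in an arbitrarily small neighbourhood of $\bd A$.

Perform this sum for every torus. The resulting closed manifold contains $C$, and it has the required property by Theorem~\ref{sum}.
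\end{proof}

The lemma asks for just one leaf, no matter how large the torus is. This is what makes covers useful.

\begin{proof}[Proof of Theorem~\ref{main}]
If $\mathcal T$ is empty, this is Theorem~\ref{known}. Otherwise, let $\Sigma$ be a slice surface for $T$, and choose a leaf $\Lambda_j$ in each torus $\mathcal T_j$. After a perturbation, $T$ misses these leaves, and $\Sigma$ meets $\bigcup_j\Lambda_j\times[0,1]$ transversely, in $n$ points say.

Fix an integer $Q\geq1$. Let $(\ell_j,m_j)$ be a basis of $\pi_1(\mathcal T_j)\subset\pi_1(M)$ in which $\ell_j$ is the class of the leaf. Since $\mathcal T_j$ is incompressible, $m_j^k\notin\langle\ell_j\rangle$ for $k\neq0$. The manifold $M$ is Haken, so abelian subgroups of $\pi_1(M)$ are separable, by Hamilton (\cite{Ham}). Hence there is a finite quotient $G$ of $\pi_1(M)$ in which
$$m_j^k\notin\langle\ell_j\rangle\qquad\text{for all $j$ and all }0<k<Q.$$
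Let $\widetilde M$ be the corresponding regular cover, of degree $d=|G|$, and let $\widetilde\Sigma$ be the preimage of $\Sigma$.

In each torus over $\mathcal T_j$, the number of leaves lying over $\Lambda_j$ is the index of $\langle\ell_j\rangle$ in $\langle\ell_j,m_j\rangle\subset G$. This index is at least $Q$. Among these leaves, select one whose product with $[0,1]$ meets $\widetilde\Sigma$ the fewest times. Let $\Lambda$ be the union of the selected leaves. The full preimage of $\bigcup_j\Lambda_j$ accounts for $dn$ intersection points, so $\Lambda$ accounts for at most $dn/Q$.

Remove these points by Lemma~\ref{puncture}. We obtain a slice surface $\Sigma^\circ$ in $(\widetilde M\setminus\Lambda)\times[0,1]$ with
$$\ex(\Sigma^\circ)\geq d\cdot\ex(\Sigma)-2dn/Q.$$
By Lemma~\ref{reglue}, a neighbourhood of $\pi(\Sigma^\circ)$ embeds in a closed manifold to which Theorem~\ref{known} applies. Thus $\ex(\Sigma^\circ)\leq0$, and so $\ex(\Sigma)\leq2n/Q$. Since $n$ does not depend on $Q$, we conclude that $\ex(\Sigma)\leq0$.
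\end{proof}

We now supply pieces that satisfy the hypothesis. This is where the mirror is used.

\begin{lem}\label{complement}
If $K\subset M$ is a fibred knot, then every compact codimension-zero submanifold $C$ of $(M\setminus K,\xi_K)$ embeds in a closed contact manifold with $\chat\neq0$.
\end{lem}
\begin{proof}
In a Darboux ball that is centred on $K$ and misses $C$, take the connected sum with the open book of the right-handed trefoil. Call the new binding $K'$. Then $C$ embeds in $(M\setminus K',\xi_{K'})$.

The mirror of $K'$ has the left-handed trefoil as a summand. So $\xi_{\overline{K'}}$ is overtwisted, and its contact class vanishes. By Theorem~\ref{mirror}, $\chat(\xi_{K'_r})\neq0$ for every $r<0$. When $r$ is sufficiently negative, the solid torus removed in the surgery is disjoint from $C$.
\end{proof}

\begin{definition}\label{fibred}
A \textit{fibred piece} is a compact connected contact manifold $X$, with non-empty boundary, that has a contact form $\alpha$ and a fibration $\theta\colon X\to\R/\Z$ with the following properties:
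\begin{itemize}
\item $d\theta$ is positive on the Reeb field;
\item each boundary component has a collar $(\R/\Z)^2\times I$ on which $\alpha=f(t)\,dx+g(t)\,dy$ and $\theta=kx$, for some integer $k\geq1$.
\end{itemize}
\end{definition}

A connected finite cover of a fibred piece is again a fibred piece.

\begin{lem}\label{extend}
Every fibred piece embeds in $(M\setminus K,\xi_K)$ for some fibred knot $K\subset M$.
\end{lem}
\begin{proof}
We enlarge $X$ in stages, keeping it a fibred piece. On each collar, let $t$ increase outwards, and choose the sign of $y$ so that the contact condition is $fg'-gf'>0$. The condition on the Reeb field is then $g'>0$. We may prolong the plane curve $(f,g)$ in any way that respects these two inequalities.

Follow a straight line until $g>0$. Replacing $y$ by $y-nx$ replaces $f$ by $f+ng$, so we may also assume that $f>0$. The contact condition now says that $f'/f<g'/g$. By letting $g$ grow, we can therefore bring $f$ to the constant value $k$. Thus we can always arrange that
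\begin{equation}\label{normal}
\alpha=d\theta+g(t)\,dy,\qquad g,g'>0
\end{equation}
near the boundary.

Suppose that $k>1$ at some boundary torus. Let $P$ be a disc with $k$ holes, permuted cyclically by a rotation $\rho$ of order $k$. Choose a $\rho$-invariant $1$-form $\beta$ on $P$ with $d\beta>0$. We ask that it continue $g\,dy$ near each hole, and that it equal $G(t)\,d\varphi$ near the outer boundary, where $\varphi\in\R/\Z$. The only obstruction is Stokes' theorem, and it disappears when $G$ is large. Attach the mapping torus of $\rho$ with the contact form $d\theta+\beta$. The new boundary torus has $k=1$.

So assume that $k=1$ at every boundary torus, and that \eqref{normal} holds. Let $P'$ be a planar surface with one more boundary component than $X$. Attach $P'\times\R/\Z$ to all the boundary tori, with a form $d\theta+\beta$ chosen in the same way. A single boundary torus remains, and it has $k=1$.

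Finally, prolong its curve $(f,g)$ with $f'\leq0<g'$, ending with $f=u^2$ and $g=g_0-u^2$, where $u=t_0-t$. Collapse the $x$-circles at $t=t_0$. We obtain a closed manifold with an open book whose binding $K$ is connected. The Reeb field is positively transverse to the pages and positively tangent to $K$, so the open book supports $\ker\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fibredcor}]
A fibred piece other than a solid torus is irreducible and has incompressible boundary. So $M$ is irreducible and the tori are incompressible. The pieces of any finite cover of $M$ are fibred pieces. By Lemmas~\ref{extend} and~\ref{complement}, they satisfy hypothesis (1) of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{torsioncor}]
Choose standard neighbourhoods of the given tori with linear boundary, and insert the torsion inside them. Cut along their boundaries. Then cut the resulting layers along further linear tori, into slices in which the contact planes turn by less than $\pi$.

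In a finite cover, each piece outside the layers embeds in the corresponding cover of $(M,\xi)$. Each of the other pieces is again a slice turning by less than $\pi$, so it embeds in the Stein fillable structure on $T^3$. Thus hypothesis (2) of Theorem~\ref{main} holds.

For the claim about taut foliations, the symplectic structure on $M\times[-1,1]$ constructed in \cite{ET} lifts to finite covers, and the unwanted boundary component can be capped off (\cite{El2}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{milnor}]
The binding is transverse, and its self-linking number with respect to $F$ is $-\chi(F)$. Apply Theorem~\ref{main}.
\end{proof}

\section{Surfaces that Meet the Binding}\label{sec:binding}

As in \cite{AM,LM}, we will attach a Stein handle and argue by adjunction. The negative intersections with the binding are removed by tubing, at a cost measured by (F4), as in \cite{JMZ}.

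\begin{proof}[Proof of Theorem~\ref{binding}]
By Lemma~\ref{puncture}, it is enough to show that $\ex(\Sigma)\leq0$ when $n_-=n_-(\Sigma)<b(K)$. Suppose instead that $\ex(\Sigma)>0$.

\textit{Step 1: normalising the surface.} None of the following moves changes $\ex(\Sigma)$ or $n_-$. Add small positive meridians of $K$, with their discs, until the algebraic intersection number $\lambda$ of $\Sigma$ with $K\times[0,1]$ is positive. Join the boundary components into a knot, and take a Legendrian approximation $L$ of it in the complement of $K$. Sum $L$ with at least one right-handed trefoil of maximal Thurston--Bennequin number, adding a handle to $\Sigma$ for each, until $\tb(L)\geq2$. Then stabilise negatively until $\tb(L)=2$.

Now $\Sigma$ is connected, of genus $g\geq1$. The assumption $\ex(\Sigma)>0$ becomes
\begin{equation}\label{violation}
-\rot_\Sigma(L)>2g-3.
\end{equation}

\textit{Step 2: the Stein handle.} Perform Legendrian surgery on $L$, and let $W$, $A$, $K'$ and $\spins$ be as in (F2). The smooth framing is $+1$, so $K'$ is null-homologous. The surface $\Sigma$ closes up to a surface $\widehat\Sigma\subset W$ of square $1$. Choose the Seifert surface of $K'$ so that $[\widehat A]=\pm\lambda[\widehat\Sigma]$. The surgery formulae for the classical invariants (see \cite{LOSS}) give
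$$\slk(K')-\slk(K)=-\lambda^2+\lambda\rot_\Sigma(L).$$
Put $\nu=\langle c_1(\spins)-\PD[\widehat A],[\widehat\Sigma]\rangle$. Since $\Tinv(K)\neq0$, facts (F1)--(F3) give $\lambda|\nu|=|\slk(K')-\slk(K)|$. Together with \eqref{violation}, this yields
$$|\nu|=|\lambda-\rot_\Sigma(L)|>2g-3+\lambda.$$

Blow up $W$ at a point of $\widehat\Sigma$ away from $A$, keeping the name $W$. The proper transform $S$ has genus $g$ and square zero. Of the two extensions of $\spins$ that leave the cobordism map unchanged, choose the one, still called $\spins$, for which
\begin{equation}\label{toolarge}
\big|\langle c_1(\spins)-\PD[\widehat A],[S]\rangle\big|=|\nu|+1>2g-2+\lambda.
\end{equation}

\textit{Step 3: tubing.} Join each negative point of $A\cap S$ to a positive one, using disjoint arcs in $S$. Tube $A$ along these arcs, using the normal circle bundle of $S$. We first isotope the decoration so that all the feet lie in the $w$-region. The new surface $A'$ is oriented and homologous to $A$, and it meets $S$ in exactly $\lambda$ points. By (F4) and \eqref{bdef},
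\begin{equation}\label{nonzero}
F_{W,A',\spins}(\Tinv(K'))=U^{n_-}\Tinv(K)\neq0.
\end{equation}

\textit{Step 4: factoring the map.} Let $W_1$ be a neighbourhood of the union of the incoming boundary, the surface $S$, and an arc between them that misses $A'$. Let $W_2$ be the rest of $W$. The two parts meet along $(-M')\#(S\times S^1)$. The surface $A'$ crosses this manifold in $K'$ together with $\lambda$ circle fibres. Isotope the decoration so that it runs once through each point of $A'\cap S$. Each fibre then has two basepoints.

By \eqref{toolarge}, Lemma~\ref{fibres} and the K\"unneth formula, the group $\widehat{HFL}$ of this link vanishes in the restriction of $\spins$. Hence its complex over $\F[[U]]$ is acyclic. We may work over $\F[[U]]$, because the graded module $HFK^-(-M,K)$ injects into its completion.

Every class in $H^1(M')\oplus H^1(S)$ extends over $W_1$. So, by Mayer--Vietoris, the Spin$^c$ structures that agree with $\spins$ on both $W_1$ and $W_2$ are the $\spins+k\PD[S]$, for $k\in\Z$. The composition law gives
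$$\sum_kF_{W,A',\spins+k\PD[S]}(\Tinv(K'))=0.$$
Since $[S]\cdot[\widehat A]=\pm\lambda\neq0$, fact (F3) places the terms of this sum in distinct Alexander gradings. Each term is therefore zero, which contradicts \eqref{nonzero}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{elliptic}]
The boundary of a transverse overtwisted disc has self-linking number $1$, so the disc has excess $2$. Its negative elliptic points are its negative intersections with $K$. Push its interior into $M\times[0,1)$ and apply Theorem~\ref{binding}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{criterion}]
If $\xi$ is tight, then every supporting open book is right-veering (\cite{HKM}). So $b(K)\geq2$ by \cite{BNS}, and Theorem~\ref{binding} gives the inequality.

If $\xi$ is overtwisted, then it is supported by an open book with connected binding that is not right-veering (\cite{HKM}, see also \cite{BVV}). By Ito and Kawamuro (\cite{IK1}), this open book has a transverse overtwisted disc with exactly one negative elliptic point. That disc violates the inequality.
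\end{proof}

\section{Further Questions}\label{sec:questions}

\subsection{Homology Cobordisms}

The proof of Theorem~\ref{main} needs the covers of $M$ to extend over the $4$-manifold. Some such condition is unavoidable.

\begin{example}
Let $M=X_1\cup X_2$ be the splice of two copies of the square knot, which is fibred and slice. Make each $X_i$ a fibred piece, and join them by a layer in which the contact planes make at least one full turn. By Corollary~\ref{fibredcor}, the slice-Bennequin inequality holds in $M\times[0,1]$.

The layer contains a leaf $L$ parallel to the longitude of $X_1$, and $\tb(L)=0$. Take the exterior of a concordance from the square knot to the unknot, and glue it to $X_2\times[0,1]$. This gives a homology cobordism from $M$ to $S^3$ in which $L$ bounds a disc. So the inequality fails in that cobordism.
\end{example}

\begin{question}
Does Theorem~\ref{main} hold for surfaces in every homology cobordism into which $\pi_1(M)$ injects?
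\end{question}

\subsection{The Remaining Cases}

By Corollary~\ref{criterion}, a counterexample to the Hedden--Raoux conjecture must have at least two negative intersections with $K\times[0,1]$, for every fibred knot $K$ supporting the contact structure. Covers help only when the link to be removed becomes sparse in them, and we know how to arrange this only along tori.

\begin{question}
Does every universally tight contact structure on a closed hyperbolic $3$-manifold satisfy the slice-Bennequin inequality? Does every tight structure satisfy it for surfaces with $n_-=2$?
\end{question}

\end{document}
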